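\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\1{{\bf 1}}
\def\e{{\rm e}}
\def\LL{{\cal L}}
\def\q{\mathfrak q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf On the best possible error term for the average value of the least common multiple of $k$ positive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hilberdink and T\'oth obtained an asymptotic formula for $\sum_{n_1,\ldots,n_k\le x}f([n_1,\ldots,n_k])$, where $f$ is multiplicative and close to $n^r$ with $r>-1$, and asked for the best possible error term. We find the optimal power of $x$, both for their whole class of functions and for $f(n)=n^r$. If $f(n)=n^r$ and $-1<r<0$, then there is a second main term, of order $x^{(k-1)(r+1)}(\log x)^{k-1}$. If $r>0$ and $k\ge6$, then the exact maximal order of the error is $x^{k(r+1)-1}(\log\log x)^{(k-1)/2}$, and it is attained with both signs. For $k\le5$ the upper and lower bounds differ by at most a power of $\log\log x$. Similar results hold for powers of Euler's function and of the sum-of-divisors function.
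\end{abstract}

\section{Introduction}

Throughout, $k\ge2$ is fixed and $[n_1,\ldots,n_k]$ is the least common multiple (lcm) of $n_1,\ldots,n_k\in\N$. The letter $p$ is reserved for primes, $P^+(n)$ is the largest prime factor of $n$ (with $P^+(1)=1$), and $*$ is Dirichlet convolution. The functions $\mu,\varphi,\sigma,\omega$ have their usual meanings, and $\tau_\alpha(n)$ is the $n$-th coefficient of $\zeta(s)^\alpha$. We put $\psi(t)=t-\lfloor t\rfloor-1/2$ and $\e(t)=\exp(2\pi it)$. The number $\varepsilon>0$ is arbitrarily small, while $\delta$ is some positive constant, not always the same. Implied constants may depend on $k$, on $\varepsilon$ and on the function being summed.

For real $r>-1$ write
\[
\sum_{n_1,\ldots,n_k\le x}[n_1,\ldots,n_k]^r=\frac{x^{k(r+1)}}{(r+1)^k}\bigl(C_{r,k}+E(x)\bigr),
\]
where $C_{r,k}$ is the constant for which $E(x)\to0$. For $k=2$ and $r>0$, P.~Diaconis and P.~Erd\H os \cite{DE} proved that $E(x)\ll x^{-1}\log x$. S.~Ikeda and K.~Matsuoka \cite{IM} replaced $\log x$ by $(\log x)^{2/3}(\log\log x)^{4/3}$ when $r\in\N$. The main term for $k=3$ and $r\in\N$ is due to J.~L.~Fern\'andez and P.~Fern\'andez \cite{FF}.

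Arbitrary $k$ was first treated by T.~Hilberdink and L.~T\'oth \cite[Th.\ 2.1]{HT}. They proved that
\begin{equation}\label{HTbound}
E(x)\ll x^{-\frac12\min(r+1,1)+\varepsilon},
\end{equation}
not only for $n^r$ but for a class ${\cal A}_r$ of multiplicative functions. In \cite[Remark 1]{HT} they asked for the best possible error, singling out the case $r=1$. The strongest published estimate for general $k$ that we know of is that of S.~Kim \cite[Th.\ 1.2]{Kim}, for the function $n^r$:
\begin{equation}\label{Kimbound}
E(x)\ll\begin{cases}x^{-(r+1)/2}(\log x)^{\max(2^k-k-1,\,2k^2-k-2)},&-1<r\le1,\\ x^{-1}(\log x)^{k-1},&r>1.\end{cases}
\end{equation}
For the case $r=-1$, where the main term has another shape, see \cite{HLT,Kim2} and the references there.

We show that, with a constant $c_{r,k}>0$,
\begin{align*}
E(x)&\sim-c_{r,k}\,x^{-(r+1)}(\log x)^{k-1}&&(-1<r<0,\ k\ge2),\\
E(x)&=\Omega_\pm\bigl(x^{-1}(\log\log x)^{(k-1)/2}\bigr)&&(r>0,\ k\ge2),\\
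E(x)&=O\bigl(x^{-1}(\log\log x)^{(k-1)/2}\bigr)&&(r>0,\ k\ge6).
\end{align*}
For $r>0$ and $k\le5$ we obtain $E(x)\ll x^{-1}(\log\log x)^{2+\varepsilon}$. For the whole class ${\cal A}_r$ we show that the optimal exponent in \eqref{HTbound} is $-\min(r+1,1/2)$.

The starting point is the convolution identity of \cite{HT}. For $r>0$ it leads to a sum $\sum_{d\le x}B(d)\psi(x/d)/d$ of the kind studied by A.~Walfisz \cite{Wal}, U.~Balakrishnan and Y.-F.~S.~P\'etermann \cite{BP}, and Y.~Suzuki \cite{Suz}. Suzuki's bound is $(\log x)^{2(k-1)/3}(\log\log x)^{(k-1)/3}$ in our situation. This is not enough, so the auxiliary estimate that we need is proved here in full. Its proof borrows three ideas: counting congruent pairs, as in Gallagher's larger sieve \cite{Gal2}; counting equations between reciprocals, as in Karatsuba's work on short Kloosterman sums \cite{Kar}; and conditioning on a random sample of coordinates, as in \cite{RT}. The $\Omega_\pm$ result uses H.~L.~Montgomery's method \cite{Mon} for Euler's function.

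\section{Main results}

Fix $r>-1$. For a multiplicative function $f$ put $f_0(n)=f(n)/n^r$. The class ${\cal A}_r$ of \cite{HT} consists of the $f$ for which
\[
f_0(p)=1+O(p^{-1/2}),\qquad f_0(p^\nu)\ll1,
\]
uniformly in $p$ and $\nu\ge1$. For $\lambda\in\R$ let ${\cal B}_{r,\lambda}$ be the subclass defined by
\[
f_0(p)=1+\frac\lambda p+O(p^{-1-\delta}),\qquad f_0(p^\nu)-f_0(p^{\nu-1})\ll p^{-\nu}.
\]
The functions $n^r$, $\sigma(n)^r$ and $\varphi(n)^r$ lie in ${\cal B}_{r,\lambda}$ with $\lambda=0$, $r$ and $-r$, respectively.

For $\gamma\in\{r,0\}$ define $E_\gamma(x)$ by
\[
\sum_{n_1,\ldots,n_k\le x}f([n_1,\ldots,n_k])(n_1\cdots n_k)^{\gamma-r}=\frac{x^{k(\gamma+1)}}{(\gamma+1)^k}\bigl(C_{f,k}+E_\gamma(x)\bigr),
\]
where
\[
C_{f,k}=\prod_p\Bigl(1-\frac1p\Bigr)^k\sum_{\nu_1,\ldots,\nu_k\ge0}\frac{f(p^{\max(\nu_1,\ldots,\nu_k)})}{p^{(r+1)(\nu_1+\cdots+\nu_k)}}.
\]
The two values of $\gamma$ give the two sums of \cite[Th.\ 2.1]{HT}. Our first result has the same hypotheses as that theorem.

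\begin{theorem}\label{Th1}
Let $r>-1$ and $f\in{\cal A}_r$. There is a constant $c=c(f,k)$ such that
\[
E_\gamma(x)\ll x^{-\min(r+1,1/2)}(\log x)^c.
\]
For $\gamma=r$ the exponent of $x$ is best possible, for every $r$ and $k$. Moreover, if $r>-1/2$, then for each $j\in\N$ there is an $f\in{\cal A}_r$ with $|E_\gamma(x)|\asymp x^{-1/2}(\log x)^{j-1}$ for large $x$.
\end{theorem}

For negative $r$ the error has an asymptotic formula of its own.

\begin{theorem}\label{Th2}
Suppose that $-1<r<0$ and $f\in{\cal B}_{r,\lambda}$, or that $-1<r<-1/2$ and $f\in{\cal A}_r$. Then
\[
E_r(x)=\frac{k(r+1)\zeta(-r)K_{f,k}}{(k-1)!}\cdot\frac{(\log x)^{k-1}}{x^{r+1}}+O\Bigl(\frac{(\log x)^{k-2}}{x^{r+1}}\Bigr),\qquad E_0(x)\ll\frac{(\log x)^{k-2}}{x^{r+1}},
\]
where
\[
K_{f,k}=\prod_p(1-p^r)\Bigl(1-\frac1p\Bigr)^{2k-2}\sum_{\nu_1,\ldots,\nu_k\ge0}\frac{f(p^{\max(\nu_1,\ldots,\nu_k)})}{p^{(r+1)(\nu_2+\cdots+\nu_k)}}.
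\]
If $f\ge0$, then $K_{f,k}>0$.
\end{theorem}

Our principal result concerns positive $r$.

\begin{theorem}\label{Th3}
Let $r>0$ and $f\in{\cal B}_{r,\lambda}$, and suppose that $\kappa:=k-1-\lambda>0$. Then
\begin{equation}\label{upper}
xE_\gamma(x)\ll(\log\log x)^{\kappa/2}+(\log\log x)^{2+\varepsilon}.
\end{equation}
If $f$ is real valued and $C_{f,k}\ne0$, then
\begin{equation}\label{lower}
xE_\gamma(x)=\Omega_\pm\bigl((\log\log x)^{\kappa/2}\bigr),
\end{equation}
so that \eqref{upper} is best possible whenever $\kappa>4$.
\end{theorem}

\begin{corollary}\label{Cor1}
Let $r>0$ and $k\ge6$. Then
\[
\sum_{n_1,\ldots,n_k\le x}[n_1,\ldots,n_k]^r=C_{r,k}\frac{x^{k(r+1)}}{(r+1)^k}+O\bigl(x^{k(r+1)-1}(\log\log x)^{(k-1)/2}\bigr),
\]
and the error is also $\Omega_\pm$ of the function shown. For $2\le k\le5$ the $\Omega_\pm$ statement remains true, and the error is $O(x^{k(r+1)-1}(\log\log x)^{2+\varepsilon})$.
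\end{corollary}

\begin{corollary}\label{Cor2}
We have
\begin{align*}
\sum_{n_1,\ldots,n_k\le x}\varphi([n_1,\ldots,n_k])&=C_{\varphi,k}\frac{x^{2k}}{2^k}+O\bigl(x^{2k-1}(\log\log x)^{k/2}\bigr)&&(k\ge5),\\
\sum_{n_1,\ldots,n_k\le x}\sigma([n_1,\ldots,n_k])&=C_{\sigma,k}\frac{x^{2k}}{2^k}+O\bigl(x^{2k-1}(\log\log x)^{k/2-1}\bigr)&&(k\ge7),
\end{align*}
and both errors are also $\Omega_\pm$ of the functions shown.
\end{corollary}

\begin{remark}{\rm
In Corollary \ref{Cor1} the exact order remains open for $k\le5$, although for $k=5$ the exponent $2$ of $\log\log x$ is sharp. The second term in \eqref{upper} comes from integers $d$ with very few large prime factors, for which we obtain no cancellation. The constant in \eqref{upper} is ineffective, because Siegel's theorem is used.}
\end{remark}

\section{Proofs}

Let $f\in{\cal A}_r$ and $\theta=\min(r+1,1)$. Define the symmetric multiplicative function $a$ of ${\bf d}=(d_1,\ldots,d_k)$, and the function $\Delta$, by
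\[
\frac{f([n_1,\ldots,n_k])}{(n_1\cdots n_k)^r}=\sum_{d_1\mid n_1,\ldots,d_k\mid n_k}d_1\cdots d_k\,a({\bf d}),\qquad
\sum_{n\le u}n^\gamma=\frac{u^{\gamma+1}}{\gamma+1}\bigl(1+\Delta(u)\bigr).
\]
Then $\Delta(u)\ll\min(1,u^{-\theta})$ for $u>0$. Write $a_p(\nu_1,\ldots,\nu_k)=a(p^{\nu_1},\ldots,p^{\nu_k})$, and put
\[
A(d)=\sum_{d_2,\ldots,d_k}a(d,d_2,\ldots,d_k),\qquad A_p(\nu)=\sum_{\nu_2,\ldots,\nu_k\ge0}a_p(\nu,\nu_2,\ldots,\nu_k).
\]
In the first two lemmas $m=\max\nu_i$ and $s=\sum\nu_i$.

\begin{lemma}\label{L1}
We have
\begin{equation}\label{abound}
a_p(\nu_1,\ldots,\nu_k)\ll p^{-m-\theta(s-m)},
\end{equation}
and $a_p\ll p^{-3/2}$ if $s=1$. The series $\sum a({\bf d})$ converges absolutely to $C_{f,k}$, and
\begin{equation}\label{Eexact}
E_\gamma(x)=\sum_{\bf d}a({\bf d})\Bigl(\prod_{i=1}^k\bigl(1+\Delta(x/d_i)\bigr)-1\Bigr).
\end{equation}
Furthermore $A(\prod p^{\nu_p})=\prod_pA_p(\nu_p)$, where $A_p(0)=1+O(p^{-1-\delta})$ and
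\begin{align}
A_p(1)&=\frac{f_0(p)-1}p+(k-1)\frac{f_0(p)p^{-r}-2f_0(p)+1}{p^2}+O(p^{-1-2\theta}),\label{A1}\\
A_p(\nu)&\ll|f_0(p^\nu)-f_0(p^{\nu-1})|\,p^{-\nu}+p^{-(1+\theta)\nu}\qquad(\nu\ge1),\label{Anu}\\
\sum_{\nu\ge0}A_p(\nu)p^{\beta\nu}&=(1-p^{\beta-1})\Bigl(1-\frac1p\Bigr)^{k-1}\sum_{\nu_1,\ldots,\nu_k\ge0}f(p^m)p^{\beta\nu_1-(r+1)s}\qquad(0\le\beta<1).\label{Asum}
\end{align}
\end{lemma}

\begin{proof}
By M\"obius inversion, $p^sa_p$ is obtained from $f_0(p^m)p^{-r(s-m)}$ by taking the backward difference in each $\nu_i$, the function being $0$ at negative arguments. Since $-r\le1-\theta$ and $s-m$ is nondecreasing in each $\nu_i$, we get \eqref{abound}. We also get \eqref{Asum}, and
\begin{equation}\label{aspecial}
a_p(\nu,0,\ldots,0)=\frac{f_0(p^\nu)-f_0(p^{\nu-1})}{p^\nu},\qquad a_p(1,1,0,\ldots,0)=\frac{f_0(p)p^{-r}-2f_0(p)+1}{p^2}.
\end{equation}
Absolute convergence, the estimate for $A_p(0)$ and \eqref{A1} follow from \eqref{abound} and \eqref{aspecial}. The value $C_{f,k}$ comes from \eqref{Asum} with $\beta=0$, and \eqref{Eexact} follows by changing the order of summation.

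It remains to prove \eqref{Anu}. If $\nu_1=\nu$ exceeds all the other $\nu_i$, then the difference in $\nu_1$ produces an extra factor $|f_0(p^\nu)-f_0(p^{\nu-1})|$ in \eqref{abound}. Otherwise $m\ge\nu$ and $s-m\ge\nu$. Summing the geometric series gives the two terms of \eqref{Anu}.
\end{proof}

\begin{lemma}\label{L2}
Let $0<\vartheta\le\theta$. If $\vartheta=1$, assume also that $f\in{\cal B}_{r,\lambda}$. Then
\[
E_\gamma(x)=k\sum_{d=1}^\infty A(d)\Delta(x/d)+O(x^{-\vartheta}).
\]
\end{lemma}

\begin{proof}
By \eqref{Eexact} and symmetry, the remainder is $\ll\sum_{\bf d}|a({\bf d})|\min(1,d_1d_2/x^2)^\vartheta$. Write ${\bf d}=(ed_1',ed_2',d_3',\ldots,d_k')$, where $e$ is the product of the primes with exponent vector $(1,1,0,\ldots,0)$. By \eqref{aspecial},
\[
|a(e,e,1,\ldots,1)|\le e^{-1-\vartheta}\prod_{p\mid e}\bigl(1+O(p^{-\delta})\bigr),
\]
and the last product is bounded on average. Hence, for all $u>0$,
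\[
\sum_e\mu^2(e)|a(e,e,1,\ldots,1)|\min(1,e/u)^{2\vartheta}\ll u^{-\vartheta}.
\]
Taking $u=x/\sqrt{d_1'd_2'}$, we see that the remainder is $\ll x^{-\vartheta}\sum|a({\bf d}')|(d_1'd_2')^{\vartheta/2}$, where the exponent vector $(1,1,0,\ldots,0)$ no longer occurs.

In the Euler factor of this series, the terms with $s>m=1$ contribute $O(p^{-1-\vartheta/2})$ and those with $s>m\ge2$ contribute $O(p^{-2+\vartheta/2})$. Those with $s=m\ge1$ contribute $O(p^{(\vartheta-3)/2}+p^{\vartheta-2})$, and $O(p^{-3/2})$ if $f\in{\cal B}_{r,\lambda}$. So the series converges.
\end{proof}

We say that $B$ has {\it type} $\alpha$ if $B=\tau_\alpha*\eta$ with $\sum|\eta(n)|n^{-1+\delta}<\infty$. Comparing Euler products shows that $B(d)=A(d)d^{1+\beta}$ has type $\alpha$ provided that
\begin{equation}\label{type}
A_p(1)p^{1+\beta}=\alpha+O(p^{-\delta}),\qquad A_p(\nu)p^{(1+\beta)\nu}\ll p^{(1/2-\delta)\nu}.
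\end{equation}
In that case
\begin{equation}\label{const}
\sum_n\frac{\eta(n)}n=\prod_p\Bigl(1-\frac1p\Bigr)^\alpha\sum_{\nu\ge0}A_p(\nu)p^{\beta\nu},
\end{equation}
and the product converges absolutely.

The remaining lemmas are needed only for Theorem \ref{Th3}. In them $\kappa>0$ is fixed, $\LL=\log x$ and $\LL_2=\log\log x$. Ramachandra's short interval theorem \cite{Ram} (see also \cite{CLW}), applied to $\zeta(s)^{-\kappa}$, gives
\begin{equation}\label{short}
\sum_{u<n\le u+v}\tau_{-\kappa}(n)\ll v(\log u)^{-1-\kappa}\qquad(u\ge2,\ u^{3/5}\le v\le u).
\end{equation}
By subtraction, the sum is $O(u^{3/5})$ for smaller $v$.

\begin{lemma}\label{L3}
Let $B=\tau_{-\kappa}*\eta$, where $\eta$ may depend on $x$ and $\sum|\eta(n)|n^{-1+1/\LL_2^2}\ll\LL_2^{O(1)}$. Then, for $x^{0.9}\le D\le y\le x$,
\[
\sum_{D<d\le y}\frac{B(d)}d\psi\Bigl(\frac yd\Bigr)\ll\LL^{-\kappa/2}.
\]
\end{lemma}

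\begin{proof}
Write $d=en$, where $e$ is the argument of $\eta$. The terms with $e>x^{1/20}$ contribute $\ll\LL^{O(1)}\exp(-\LL/(20\LL_2^2))$. For $e\le x^{1/20}$ we have $n>x^{0.85}$ and $y/(en)\le x^{0.1}$. So the range of $n$ splits into $O(x^{0.1})$ intervals, each contained in a dyadic interval, on which $\psi(y/(en))$ is monotonic. By \eqref{short} and partial summation, the sum of $\tau_{-\kappa}(n)\psi(y/(en))/n$ is $\ll\LL^{-\kappa}+x^{0.1-0.34}$. Now sum over $e$.
\end{proof}

Put $X_h=\exp(1.1^h)$, and let the {\it block} $I_h$ be the set of primes in $(X_h,X_{h+1}]$. The sums $v_h=\sum_{p\in I_h}1/p$ tend to $\log1.1$. Fix $h_0$ so large that $X_{h_0}>4\kappa^2+16$ and $1/20\le v_h\le1$ for $h\ge h_0$. A {\it random prime} of $I_h$ takes the value $p$ with probability $1/(v_hp)$. The next lemma is our source of cancellation.

\begin{lemma}\label{L4}
There are absolute constants $c,C_0>0$ and $g_0\in\N$ with the following property. Let $l>j\ge h_0$, $M=X_l$ and $P=X_j$. Let ${\cal J}$ be a set of integers in $(j,l-g_0]$, and put $G=\sum_{h\in{\cal J}}(l-h)$. Suppose that
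\begin{equation}\label{hyp}
P\ge(\log M)^{100},\qquad16\le K\le2P^{0.9},\qquad G\ge C_0\log\log K.
\end{equation}
Let ${\cal M}\subseteq I_l$ and ${\cal E}\subseteq{\cal M}\times I_j$. For $m\in{\cal M}$ let $y_m\in\R$ and $w_m:\N^2\to[0,1]$. Assume that

{\rm(a)} there are at most $M^{1/150}$ distinct functions $w_m$;

{\rm(b)} for each $m\in{\cal M}$, all $m'\in{\cal M}$ outside a subset of $I_l$ of probability at most $M^{-1/30}$ satisfy
\[
\#\{p:\ (m,p),(m',p)\in{\cal E},\ \lfloor y_m\rfloor\equiv\lfloor y_{m'}\rfloor\ ({\rm mod}\ p)\}\le K.
\]
Let $m\in I_l$, $p\in I_j$ and $q_h\in I_h$ $(h\in{\cal J})$ be independent random primes, and let $n=\prod q_h$. Then, uniformly for $0<D\le\infty$,
\[
\E\Bigl[\1_{\cal E}(m,p)\,\1_{mpn\le D}\,w_m(p,n)\,\psi\Bigl(\frac{y_m}{pn}\Bigr)\Bigr]\ll\exp(-cG)+P^{-c}.
\]
\end{lemma}

\begin{proof}
At a cost of $O(1/P)$ we may assume that the $y_m$ are integers. For each $h\in{\cal J}$ sample $s_h=\lceil1.1^{(l-h)/2}\rceil$ random primes of $I_h$, all independently. Let $Q$ be the product of the whole sample, with multiplicity. Then $\log Q\le2.2(\log M)\sum_{g\ge g_0}1.1^{-g/2}$. So if $g_0$ is large, then $Q$, $n$ and $p$ are always at most $M^{1/300}$. We may therefore absorb $\1_{mpn\le D}$ into $w_m$, after which there are at most $2M^{1/75}$ distinct functions $w_m$.

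There are $J=\prod s_h\ge1.1^{G/2}$ ways to choose one sampled prime for each $h$. They give divisors $n_1,\ldots,n_J$ of $Q$, each distributed like $n$. Put $J_0=\min(J,P^{1/100})\ge2$, and let $t$ be the least integer with $J_0^{t/2}\ge K^{1.05}J_0$. Then $t\ll\log K$. By \eqref{hyp}, if $C_0$ is large,
\begin{equation}\label{tchoice}
t\le J^{1/2},\qquad J_0^{t/2}\le K^{1.05}J_0^{3/2}\ll P^{0.96}.
\end{equation}

Let $a_1,\ldots,a_{2t}$ be independent and uniform in $\{1,\ldots,J\}$, and put
\[
R=\sum_{i\le t}\frac Q{n_{a_i}}-\sum_{i>t}\frac Q{n_{a_i}}.
\]
The two halves of $(a_i)$ agree as multisets with probability at most $(t/J)^t$. If they do not agree, then $R/Q$ is a nonzero polynomial of degree $|{\cal J}|$ in the reciprocals of the sampled primes. These are independent and take each value with probability $O(1/P)$. By the Schwartz--Zippel argument (induction on the number of variables), $R$ then vanishes with probability $O(|{\cal J}|/P)$. Finally, a nonzero $R$ has $O(\log M)$ prime factors. Averaging over the sample, the $a_i$ and $p$, and using \eqref{tchoice}, we obtain
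\begin{equation}\label{relation}
\Prob(p\mid R)\ll(t/J)^t+(\log M)/P\ll J_0^{-t/2}.
\end{equation}

Fix an integer $\xi$ with $0<|\xi|<P$, and put
\[
S(m,p)=\frac1J\sum_{a\le J}w_m(p,n_a)\,\e\Bigl(\frac{\xi y_m}{pn_a}\Bigr).
\]
For a fixed sample, partition ${\cal M}$ into cells ${\cal C}$ according to $w_m$ and $y_m$ mod $Q$. There are at most $2M^{1/60}$ cells. In a given cell we can write $y_m=y_{\cal C}+Qu_m$, and then $S(m,p)=S_{{\cal C},p}(u_m)$, where
\[
S_{{\cal C},p}(u)=\frac1J\sum_{a\le J}c_a\,\e\Bigl(\frac{\xi uQ/n_a}p\Bigr),\qquad|c_a|\le1,
\]
and the $c_a$ do not depend on $u$. Let ${\cal U}_{{\cal C},p}$ be the set of $u$ mod $p$ with $|S_{{\cal C},p}(u)|>J_0^{-1/100}$. Taking the $2t$-th moment over $u$ gives
\begin{equation}\label{badset}
|{\cal U}_{{\cal C},p}|/p\le J_0^{t/50}\,\Prob_{a_1,\ldots,a_{2t}}(p\mid R).
\end{equation}

Let $\pi_{\cal C}=\Prob(m\in{\cal C})$. Let $\pi_{{\cal C},p}(u)$ be the probability, over $m$, that $m\in{\cal C}$, $(m,p)\in{\cal E}$ and $u_m\equiv u$ (mod $p$). Expanding the square as a sum over $m,m'\in{\cal C}$ and using (b), we get
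\begin{equation}\label{collision}
\E_p\sum_{\cal C}\frac p{\pi_{\cal C}}\sum_{u\bmod p}\pi_{{\cal C},p}(u)^2\ll\sum_{\cal C}\bigl(K\pi_{\cal C}+M^{1/300-1/30}\bigr)\ll K.
\end{equation}
The probability that $(m,p)\in{\cal E}$ and $|S(m,p)|>J_0^{-1/100}$ is the mean of $\sum_{\cal C}\sum_{u\in{\cal U}_{{\cal C},p}}\pi_{{\cal C},p}(u)$ over $p$ and the sample. By the Cauchy--Schwarz inequality and \eqref{relation}--\eqref{collision}, its square is
\[
\ll KJ_0^{t/50-t/2}\le K(K^{1.05}J_0)^{-0.96}\le J_0^{-0.96}.
\]
Consequently
\[
\E\bigl[\1_{\cal E}\,w_m(p,n)\,\e(\xi y_m/(pn))\bigr]=\E\bigl[\1_{\cal E}\,S(m,p)\bigr]\ll J_0^{-1/100}.
\]

By Vaaler's theorem \cite{Vaa}, for each $\Xi\ge1$ there are trigonometric polynomials $\psi_1,\psi_2$ of degree at most $\Xi$ with $|\psi-\psi_1|\le\psi_2$. Here $\psi_1$ has no constant term and its $\xi$-th coefficient is $O(1/|\xi|)$, while all coefficients of $\psi_2$ are $O(1/\Xi)$. Taking $\Xi=J_0^{1/100}$ bounds the expectation in the lemma by $O(J_0^{-1/200})$, which suffices.
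\end{proof}

Put $b(d)=(-\kappa)^{\omega(d)}$ if $d$ is squarefree and all its prime factors exceed $X_{h_0}$, and put $b(d)=0$ otherwise. The {\it mass} of a set of integers is the sum of $|b(d)|/d$ over the set. The {\it pattern} of $d$ is the sequence $(a_h)$, where $a_h$ is the number of prime factors of $d$ in $I_h$. For any function $\Psi$,
\begin{equation}\label{pattern}
\sum_{d\text{ of pattern }(a_h)}\frac{b(d)}d\Psi(d)=\pm\prod_h\frac{(\kappa v_h)^{a_h}}{a_h!}\cdot\E\bigl[\mu^2(p_1\cdots p_w)\Psi(p_1\cdots p_w)\bigr],
\end{equation}
where $p_1,\ldots,p_w$ are independent random primes, $a_h$ of them from $I_h$. We call the product in \eqref{pattern} the {\it weight} of the pattern, and we call $h$ {\it occupied} if $a_h>0$. The patterns with a given set $S$ of occupied indices have total weight at most $C^{|S|}$, where $C=C(\kappa)$. This remains true if each weight is multiplied by $w^2\le4^w$.

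In the next two lemmas $\nu$ is a large integer, and
\[
\Lambda=\log X_\nu=1.1^\nu,\qquad H=\exp(\Lambda^3),\qquad\nu_0=\lfloor\nu^{2/3}\rfloor,\qquad z_0=X_{\nu_0}.
\]
A quantity is {\it negligible} if it is $O_A(\Lambda^{-A})$ for every $A$. Thus $1/z_0$ is negligible, although $\log z_0=\Lambda^{o(1)}$. Let ${\cal D}$ be the set of $d$ with $b(d)\ne0$ and $P^+(d)\in I_\nu$ that occupy at least $\nu_0$ of the indices $\nu_0,\ldots,\nu$. The set of all $d$ with $P^+(d)\in I_\nu$ has mass $O(\Lambda^\kappa)$, and their patterns have total weight $\Lambda^{O(1)}$. Those outside ${\cal D}$ have mass
\begin{equation}\label{few}
\ll(\log z_0)^\kappa\sum_{s<\nu_0}\binom\nu sC^s=\Lambda^{o(1)}.
\end{equation}
Those exceeding $\exp(\Lambda^2)$ have negligible mass, by Rankin's trick with the factor $d^{1/\Lambda}$.

In both proofs Lemma \ref{L4} is applied to \eqref{pattern} as follows. We select two of the random primes, $m\in I_l$ and $p\in I_j$, where $j\ge\nu_0$ and at least $\nu_0/3$ occupied indices lie in $(j,l)$. We select one prime $q_h$ for each occupied $h\in(j,l-g_0]$. We fix all the other primes and call their product $e$, so that $d=empn$. With a negligible total error we may assume that $e\le\exp(\Lambda^2)$. The condition $m\nmid e$ is included in ${\cal M}$, and $(pn,e)=1$ is included in $w_m$. We take $K=2P^{0.9}$. Since $G\gg\nu^{4/3}$, the conditions \eqref{hyp} hold and the bound of Lemma \ref{L4} is negligible. So only (a) and (b) have to be checked.

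\begin{lemma}\label{L5}
Let $N,V$ be coprime integers and let $U\in\R$, with $1\le V\le H^2$ and $|U|\le H^2$. Then
\[
\Phi(U):=\sum_{d\in{\cal D},\ d\mid N}\frac{b(d)}d\psi\Bigl(\frac{N+U}{Vd}\Bigr)\ll V^{-1/3}\Lambda^{\kappa/2}+\Lambda^{2\kappa/5}.
\]
\end{lemma}

\begin{proof}
Let $M=X_\nu$. Replacing $U$ by $\lfloor U\rfloor+1/2$ changes each value of $\psi$ by $O(1/M)$. Since $\psi$ is odd away from the integers, we may then change the signs of $N$ and $U$. So assume that $U\ge1/2$.

{\it Step 1.} Put $D=\infty$ if $V>M^{1/20}$, and $D=UM^{-1/10}$ otherwise. We claim that the terms with $d\le D$ contribute negligibly to $\Phi(U')$, for any $U'\in[U/2,2U]$.

Select $m\in I_\nu$, and select $p$ from the lowest occupied block with $j\ge\nu_0$. Let ${\cal M}$ be given by $m\nmid e$, $em\mid N$ and $em\le D$. Let ${\cal E}$ be given by $m\in{\cal M}$, $p\mid N$ and $p\nmid e$. We use the cutoff $mpn\le D/e$. The remaining conditions do not involve $m$, so (a) holds. Put
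\[
y_m=\frac{N+U'}{Vem},\qquad u_m=V\lfloor y_m\rfloor-\frac N{em}\in\mathbb Z\cap\Bigl(\frac{U'}{em}-V,\frac{U'}{em}\Bigr].
\]
Every prime counted in (b) divides $u_m-u_{m'}$. So there are $O(\Lambda^3)$ such primes unless $u_m=u_{m'}$. This equality implies both
\[
m'\equiv m\ ({\rm mod}\ V)\qquad\text{and}\qquad|1-m/m'|<Vem/U'.
\]
If $V>M^{1/20}$, then the first condition has probability $O(\Lambda M^{-1/20})$. If $V\le M^{1/20}$, then $Vem/U'\le2M^{-1/20}$, and the second has probability $O(M^{-1/20})$. Thus (b) holds and the claim follows. From now on we may assume that $V\le M^{1/20}$.

{\it Step 2.} Let $U'=U\exp(\tau M^{-1/2})$ with $|\tau|\le1$. We show that $\Phi(U')-\Phi(U)$ is negligible. By Step 1 we need only consider $d>D$. The two values of $\psi$ then differ by $O(M^{-2/5})$, unless an integer lies between $U/d$ and $U'/d$. Such an integer is in $[1,2M^{1/10}]$, and it confines $\log d$ to an interval of length $M^{-1/2}$. As $d>M$, these $d$ have $\sum1/d\ll M^{-2/5}$. Their mass is negligible, by the Cauchy--Schwarz inequality and $\sum_{d\in\cal D}b(d)^2/d\ll\Lambda^{O(1)}$.

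{\it Step 3.} Let $1\le a\le V$ and $(a,V)=1$. The number of positive integers $n\le u$ with $n\equiv a$ (mod $V$) is
\[
\frac uV+\Bigl(\frac12-\frac aV\Bigr)-\psi\Bigl(\frac{u-a}V\Bigr),
\]
and the first two terms are the residues at $s=1$ and $s=0$ in Perron's formula. Take $u=U'/d$ and $a\equiv-N/d$. Average over $\tau$ with a fixed smooth probability density $W$ supported in $[-1,1]$, and move the contour to the line $s=-1/\Lambda+it$. Up to a negligible error,
\[
\Phi(U)=-\frac1{2\pi i\,\varphi(V)}\sum_{\chi\bmod V}\overline\chi(-N)\int_{(-1/\Lambda)}L(s,\chi){\cal F}(s,\chi)U^s\widehat W(s)\frac{ds}s,
\]
where
\[
{\cal F}(s,\chi)=\sum_{d\in{\cal D},\ d\mid N}\frac{b(d)\chi(d)}{d^{1+s}},\qquad\widehat W(s)=\int W(\tau)\exp(s\tau M^{-1/2})\,d\tau.
\]
The range $|t|>M^{3/5}$ is negligible, by the decay of $\widehat W$. In the remaining range put $\q=V(1+|t|)$. The functional equation gives $L(s,\chi)\ll\q^{1/2}\log2\q$. This includes characters of conductor $V^*<V$, since their extra Euler factors are $\ll(V/V^*)^{1/2}$. It therefore suffices to bound
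\begin{equation}\label{integral}
\sum_\chi\int_{|t|\le M^{3/5}}\frac{(\log2\q)^2}{\sqrt\q}\,|{\cal F}(s,\chi)|\,\frac{1+|t|}{|s|}\,dt.
\end{equation}

{\it Step 4.} If the condition $d\in{\cal D}$ is relaxed to $P^+(d)\in I_\nu$, then ${\cal F}$ changes by at most $\Lambda^{o(1)}$, as in \eqref{few}, and it becomes a difference of two Euler products. Hence
\[
{\cal F}\ll\Lambda^{o(1)}+\exp\Bigl(\kappa\sum_{p\le X_{\nu+1}}\frac{\max(0,-\Re\chi(p)p^{-it})}p\Bigr).
\]
For real $\alpha$ we have $\max(0,-\cos\alpha)\le\frac14(1-\cos\alpha)^2=\frac38+\frac18\cos2\alpha-\frac12\cos\alpha$. So the exponential is
\[
\ll\Lambda^{3\kappa/8}\,|L(1+1/\Lambda+2it,\chi^2)|^{\kappa/8}\,|L(1+1/\Lambda+it,\chi)|^{-\kappa/2}.
\]
By the classical zero-free region and Siegel's theorem, $1/L(1+1/\Lambda+it,\chi)\ll\q^\varepsilon$; see \cite[Ch.\ 11]{MV}. Call $(\chi,t)$ {\it special} if $\chi$ is real and $|t|\le1$. The value of $L(1+1/\Lambda+2it,\chi^2)$ is $\ll\q^\varepsilon/|s|$ for special pairs, and $\ll\q^\varepsilon$ otherwise. There are $O(V^\varepsilon)$ real characters. So the special pairs contribute to \eqref{integral}
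\[
\ll V^{-1/3}\Lambda^{3\kappa/8}\int_{-1}^1\frac{dt}{|s|^{1+\kappa/8}}\ll V^{-1/3}\Lambda^{\kappa/2}.
\]
For all other pairs ${\cal F}\ll\q^\varepsilon\Lambda^{3\kappa/8}$.

{\it Step 5.} For $\nu_0\le h\le\nu$ put
\[
{\cal F}_h=\prod_{p\in I_h,\ p\mid N}\Bigl(1-\frac{\kappa\chi(p)}{p^{1+s}}\Bigr)-1\ll1,\qquad\Theta=\sum_h|{\cal F}_h|.
\]
Then $|{\cal F}|\le\Lambda^{o(1)}\sum_S\prod_{h\in S}|{\cal F}_h|$, where $S\subseteq[\nu_0,\nu]$ contains $\nu$ and has at least two elements. It follows that
\begin{equation}\label{twobounds}
{\cal F}\ll\Lambda^{O(1)}|{\cal F}_\nu|\,\Theta,\qquad\text{and, for nonspecial pairs,}\qquad{\cal F}\ll\q^\varepsilon\Lambda^{3\kappa/8}\Theta^2.
\end{equation}
For the second bound use the sum over $S$ when $\Theta\le1$, and Step 4 when $\Theta>1$.

Split \eqref{integral} into the ranges $Y\le1+|t|<2Y$, where $Y=1,2,4,\ldots$. On each range
\begin{equation}\label{meansq}
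\sum_\chi\int|{\cal F}_h|^2\frac{1+|t|}{|s|}\,dt\ll\begin{cases}\nu,&\text{if }VY\le z_0^{1/2},\\ \Lambda^2(1+VY/X_h),&\text{always}.\end{cases}
\end{equation}
For $Y\ge2$ this follows from Gallagher's inequality \cite{Gal1}
\[
\sum_{\chi\bmod V}\int_{-T}^T\Bigl|\sum_nc_n\chi(n)n^{-it}\Bigr|^2dt\ll\sum_n(VT+n)|c_n|^2\qquad(T\ge1).
\]
For $Y=1$ we have $\int dt/|s|\ll\nu$. Also, by orthogonality and after splitting off one prime factor,
\[
\sum_\chi|{\cal F}_h|^2\ll\varphi(V)\max_{(a,V)=1}\ \sum_{p\in I_h,\ p\equiv a\ ({\rm mod}\ V)}\frac1p.
\]
This is trivially $\ll\Lambda+V/X_h$. For $V\le z_0^{1/2}$ it is $O(1)$, by the Brun--Titchmarsh inequality. This proves \eqref{meansq}.

By \eqref{twobounds} and \eqref{meansq}, the nonspecial pairs in a range with $VY\le z_0^{1/2}$ contribute $\ll(VY)^{-1/3}\Lambda^{3\kappa/8}\nu^3$ to \eqref{integral}. These bounds sum to $O(\Lambda^{2\kappa/5})$. Each of the $O(\Lambda)$ other ranges has $z_0^{1/2}<VY\le M$. By the first bound in \eqref{twobounds} and the Cauchy--Schwarz inequality, it contributes $\ll\Lambda^{O(1)}(VY)^{-1/2}(1+VY/z_0)^{1/2}$, which is negligible.
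\end{proof}

Let $y\in\R$. By a {\it form} of $y$ we mean a pair of coprime integers $U,V$ with $|U|\le H$ and $1\le V\le H$. We refer to it by its value $N=V\lfloor y\rfloor-U$, and we put $v_\nu(N)=\sum_{p\in I_\nu,\,p\mid N}1/p$.

\begin{lemma}\label{L6}
Let $F_\nu(y)=\sum_{P^+(d)\in I_\nu}b(d)\psi(y/d)/d$. Uniformly for real $y$,

{\rm(i)} $F_\nu(y)\ll\Lambda^{\kappa/2}$;

{\rm(ii)} $F_\nu(y)\ll\Lambda^\varepsilon$, unless some form $N$ of $y$ has $v_\nu(N)\ge\Lambda^{-\kappa}$.
\end{lemma}

\begin{proof}
At a cost of $O(1)$ we may assume that $y$ is an integer. A prime dividing two distinct forms divides $UV'-U'V\ne0$. Hence
\begin{equation}\label{overlap}
\text{two distinct forms have }O(\Lambda^3)\text{ common prime factors.}
\end{equation}
Call a prime {\it large} if it lies in $(z_0,X_{\nu+1}]$, and let $v(N)$ be the sum of $1/p$ over the large primes dividing $N$. Call $N$ {\it heavy} if $v(N)\ge\rho:=\Lambda^{-A_0}$, where the constant $A_0$ is chosen below. By \eqref{overlap} and inclusion--exclusion, any $R$ forms satisfy $\sum v(N)\ll\nu+R^2\Lambda^3/z_0$. So there are $O(\nu/\rho)$ heavy forms, and
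\begin{equation}\label{heavy}
\sum_{N\text{ heavy}}v(N)\ll\nu,\qquad\sum_{N\text{ heavy}}v_\nu(N)\ll1.
\end{equation}
Moreover, the large primes dividing two heavy forms have a negligible sum of reciprocals. If a large prime divides a heavy form, we assign one such form to it as its {\it colour}. Two primes {\it match} if they are both coloured and their colours agree.

We claim that the $d\in{\cal D}$ whose large prime factors do not all match contribute $O(1)$ to $F_\nu(y)$. Fix a pattern. Call two of its large random primes {\it distant} if at least $\nu_0/3$ occupied indices lie strictly between their blocks. A highest and a lowest large prime are distant, and every other large prime is distant from one of these two. So if the large primes do not all match, then some distant pair does not match. Order the at most $w^2$ distant pairs, and split the expectation in \eqref{pattern} according to the first unmatched pair $m\in I_l$, $p\in I_j$, with $l>j$. The condition that this is the first such pair depends on $m$ only through its colour. We include it in $w_m$, and (a) holds. Put $y_m=y/(em)$, $M=X_l$ and $P=X_j$.

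Call a form {\it rich} if it has at least $P^{0.9}$ prime factors in $I_j$. Since $|I_j|\le P^{1.1}$, inclusion--exclusion and \eqref{overlap} show that there are at most $2P^{0.2}$ rich forms. Let ${\cal E}$ consist of the $(m,p)\in{\cal M}\times I_j$ for which $mp$ divides no rich form. For $m'\ne m$ we have
\[
emm'\bigl(\lfloor y_m\rfloor-\lfloor y_{m'}\rfloor\bigr)=(m'-m)y-U_1,\qquad U_1\in\mathbb Z,\quad|U_1|\le emm'\le H.
\]
The right side equals $gN$, where $g\mid m'-m$ and $N$ is a form. As $m\nmid g$, we have $m\mid N$. A prime counted in (b) divides $g$ or $N$. If it divides $N$, then $N$ is not rich, by the definition of ${\cal E}$. So there are at most $P^{0.9}+O(\Lambda)\le K$ such primes, and (b) holds. By Lemma \ref{L4} the contribution of ${\cal E}$ is negligible.

Now suppose that $m$ and $p$ do not match, but that $mp$ divides a rich form $N$. If $N$ is heavy, then $m$ or $p$ divides two heavy forms, and this has negligible probability. The case where $N$ is not heavy has probability
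\[
\ll\rho\sum_{N\text{ rich}}\Prob(m\mid N)\ll\rho\bigl(1+P^{0.4}\Lambda^3/M\bigr)\ll\rho,
\]
again by \eqref{overlap}. Summing over pairs and patterns gives $O(\rho\Lambda^{C'})$, where $C'$ depends only on $\kappa$. The choice $A_0=C'$ proves the claim.

Let $\Sigma_N$ be the sum of $b(d)\psi(y/d)/d$ over the $d\in{\cal D}$ whose large prime factors all divide $N$. By the claim and \eqref{few}, and since the overlaps between heavy forms are negligible,
\[
F_\nu(y)=\sum_{N\text{ heavy}}\Sigma_N+O(\Lambda^\varepsilon).
\]
Trivially $|\Sigma_N|\le\Lambda^{o(1)}v_\nu(N)\exp(\kappa v(N))$. By \eqref{heavy}, the heavy forms with $\kappa v(N)\le\frac\varepsilon2\log\Lambda$ contribute $O(\Lambda^\varepsilon)$, and only $O_\varepsilon(1)$ heavy forms remain. Since $\exp(\kappa v(N))\ll\Lambda^\kappa$, this proves (ii).

For (i) it now suffices to bound a single $\Sigma_N$. Write $d=ed'$, where $d'=(d,N)$. Then $P^+(e)\le z_0$, $d'\in{\cal D}$, $(N,Ve)=1$ and $y/d=(N+U)/(Ved')$. The terms with $e>H$ are negligible. Lemma \ref{L5}, with $Ve$ in place of $V$, gives
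\[
\Sigma_N\ll\sum_{P^+(e)\le z_0}\frac{|b(e)|}e\bigl(e^{-1/3}\Lambda^{\kappa/2}+\Lambda^{2\kappa/5}\bigr)\ll\Lambda^{\kappa/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L7}
If $B$ has type $-\kappa$, then
\[
T_B(x):=\sum_{d\le x}\frac{B(d)}d\psi\Bigl(\frac xd\Bigr)\ll\LL_2^{\kappa/2}+\LL_2^{2+\varepsilon}.
\]
\end{lemma}

\begin{proof}
By the choice of $h_0$ we have $B=b*\eta$ with $\sum|\eta(e)|/e<\infty$. Since $T_B(x)=\sum_{e\le x}\eta(e)T_b(x/e)/e$, it suffices to treat $B=b$.

Let $A_1\ge100$ be a large constant. Choose $z=X_{\nu_1}$ and $Z=X_{\nu_2}$ with
\[
A_1\LL_2\le\log z<1.1A_1\LL_2,\qquad\LL_2^6\le\log Z<1.1\LL_2^6.
\]
Write $d=su$, where $P^+(s)\le z$ and all prime factors of $u$ exceed $z$. The $s$ have total mass $O(\LL_2^\kappa)$. By Rankin's trick, the terms with $s>x^{1/20}$ may be added or removed at a cost of $O(1)$. The restriction of $b$ to the integers $u$ satisfies the hypothesis of Lemma \ref{L3}. Applying that lemma with $y=x/s$, we obtain
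\begin{equation}\label{split}
T_b(x)=\sum_{u\le x^{0.9}}\frac{b(u)}uF\Bigl(\frac xu\Bigr)+O(1),\qquad F(y)=\sum_s\frac{b(s)}s\psi\Bigl(\frac ys\Bigr)=\psi(y)+\sum_{h_0\le\nu<\nu_1}F_\nu(y).
\end{equation}

{\it Case I: $P^+(u)\le Z$.} The condition $u\le x^{0.9}$ can be dropped, by Rankin's trick. So these terms give $\sum_{h_0\le\nu<\nu_2}F_\nu(x)+O(1)$. By Lemma \ref{L6}(i), the indices $\nu<\nu_1$ contribute $O(\LL_2^{\kappa/2})$. For $\nu_1\le\nu<\nu_2$ every form of $x$ satisfies $0<N\le x^2$, whence $v_\nu(N)\ll\LL/z$. By Lemma \ref{L6}(ii), these indices contribute $O(\LL_2^\varepsilon)$.

For the other $u$, let $S$ be the set of occupied indices, and put
\[
l=\max S,\qquad j=\min S,\qquad{\cal J}=S\cap(j,l-g_0],\qquad G=\sum_{h\in{\cal J}}(l-h).
\]
There are $O(\LL_2^2)$ possible pairs $(l,j)$. The numbers $l-h$ form a partition of $G$ into distinct parts. There are $\exp(O(\sqrt G))$ such partitions, and $|S|\ll1+\sqrt G$. Hence
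\begin{equation}\label{Gweight}
\text{the patterns with a given }G\text{ have total weight}\ll\LL_2^2\exp(O(\sqrt G)).
\end{equation}

{\it Case II: $P^+(u)>Z$ and $G\ge A_1\log\LL_2$.} Fix $s\le x^{1/20}$ and a pattern of $u$. Write $u=empn$ with $m,p,n$ as in Lemma \ref{L4}, and fix $e$. Take
\[
{\cal M}=\{m\in I_l:\ m\nmid e,\ em\le x^{0.9}\},\quad{\cal E}={\cal M}\times I_j,\quad y_m=\frac x{sem},\quad D=\frac{x^{0.9}}e,\quad K=2\LL,
\]
and let $w_m$ be the indicator of $(pn,e)=1$. Then \eqref{hyp} and (a) hold. If $\lfloor y_m\rfloor\ne\lfloor y_{m'}\rfloor$, then the difference has at most $K$ prime factors. Since $y_m\ge x^{1/20}$, equality forces $|1-m/m'|<x^{-1/20}\le M^{-1/20}$. So (b) holds too. By Lemma \ref{L4} and \eqref{Gweight}, this case contributes
\[
\ll\LL_2^{\kappa+2}\sum_{G\ge A_1\log\LL_2}\exp\bigl(-cG+O(\sqrt G)\bigr)+\LL^{C'}z^{-c},
\]
where $C'$ depends only on $\kappa$. This is $O(1)$ if $A_1$ is large enough.

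{\it Case III: $P^+(u)>Z$ and $G<A_1\log\LL_2$.} By \eqref{Gweight}, these $u$ have mass $O(\LL_2^{2+\varepsilon})$. Call $u$ {\it exceptional} if, for some $\nu<\nu_1$ with $\Lambda\ge\LL_2^\varepsilon$, a form $N$ of $x/u$ has $v_\nu(N)\ge\Lambda^{-\kappa}$. If $u$ is not exceptional, then $F(x/u)\ll\LL_2^{O(\varepsilon)}$ by Lemma \ref{L6}. For every $u$ we have $F(x/u)\ll\LL_2^\kappa$. So it suffices to show that the exceptional $u$ have mass $O(1/\LL)$.

Write $u=em$ with $m=P^+(u)$. Fix $e,\nu,U,V$ and a range $M<m\le2M$ with $M\ge Z$. Put $N_m=V\lfloor x/(em)\rfloor-U$. Since $em\le x^{0.9}$ and $\log H\ll\LL_2^3$, we have
\[
0<mN_m\le x^2,\qquad|mN_m-Vx/e|\le4HM.
\]
A positive integer not exceeding $x^2$ has $O(\LL)$ prime factors, so it equals $mN_m$ for $O(\LL)$ primes $m$. Hence, for every positive integer $Q\le M$,
\begin{equation}\label{Qcount}
\#\{m:\ Q\mid N_m\}\ll\LL HM/Q.
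\end{equation}
Let $Q$ be the product of $t=\lfloor\LL_2^4\rfloor$ independent random primes of $I_\nu$. Then $X_\nu^t\le Q\le z^t\le M$. If $v_\nu(N_m)\ge\Lambda^{-\kappa}$, then these primes are distinct and all divide $N_m$ with probability at least $(\Lambda^{-\kappa}-t/X_\nu)^t\ge(2\Lambda^\kappa)^{-t}$. Averaging \eqref{Qcount} over $Q$, we find that the number of such $m$ is
\[
\ll\LL HM(2\Lambda^\kappa/X_\nu)^t\le\LL HM\exp(-t).
\]
Summing over $e,\nu,U,V$ and dyadic $M$ bounds the exceptional mass by $\exp(O(\LL_2^3)-\LL_2^4)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th1}}]
Let $\beta=\min(\theta,1/2)-1/\log x$. By \eqref{Eexact} and symmetry,
\[
E_\gamma(x)\ll x^{-\beta}\sum_{\bf d}|a({\bf d})|\,d_1^\beta.
\]
By Lemma \ref{L1}, the Euler factor of this series is
\[
1+O\bigl(p^{\beta-3/2}+p^{\beta-1-\theta}+p^{2\beta-2}\bigr)=1+O\bigl(p^{-1-1/\log x}\bigr).
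\]
So the series is $\ll(\log x)^c$, which gives the upper bound.

For $r\le-1/2$ the exponent is optimal by Theorem \ref{Th2}, proved below, with $f(n)=n^r$. For $r>-1/2$ take $f(n)=n^r\prod_{p\mid n}(1+jp^{-1/2})$. By \eqref{A1} and \eqref{Anu}, condition \eqref{type} holds with $\beta=1/2$ and $\alpha=j$. Hence $B(d)=A(d)d^{3/2}$ satisfies
\[
\sum_{d\le u}B(d)\sim c_1u(\log u)^{j-1},\qquad\sum_{d\le u}|B(d)|\ll u(\log2u)^{j-1},
\]
where $c_1>0$ by \eqref{Asum} and \eqref{const}. The function $W(t)=t^{-3/2}\Delta(1/t)$ is piecewise continuous and is $O(\min(t^{\theta-3/2},t^{-3/2}))$, with $\theta>1/2$. Approximating it by step functions on compact subintervals of $(0,\infty)$, and estimating the two tails absolutely, we get
\[
x^{1/2}\sum_dA(d)\Delta(x/d)=\frac1x\sum_dB(d)W(d/x)=\Bigl(c_1\int_0^\infty W(t)\,dt+o(1)\Bigr)(\log x)^{j-1}.
\]
For $\Re s>1$ we have $\int_1^\infty(1+\Delta(u))u^{-s}du=(\gamma+1)\zeta(s)/(\gamma+s)$. Since $\Delta=-1$ on $(0,1)$, analytic continuation gives
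\[
\int_0^\infty W(t)\,dt=\int_0^\infty\frac{\Delta(u)}{u^{1/2}}\,du=\frac{(\gamma+1)\zeta(1/2)}{\gamma+1/2}\ne0.
\]
Lemma \ref{L2} with $1/2<\vartheta<\theta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th2}}]
Here $\theta=r+1<1$. Under either hypothesis, \eqref{A1} and \eqref{Anu} give \eqref{type} with $\beta=\theta$ and $\alpha=k-1$. By \eqref{Asum}, the product \eqref{const} equals $K_{f,k}$, and it is positive if $f\ge0$. So $B(d)=A(d)d^{1+\theta}$ satisfies
\[
\sum_{d\le x}\frac{B(d)}d=\frac{K_{f,k}}{(k-1)!}(\log x)^{k-1}+O\bigl((\log x)^{k-2}\bigr),\qquad\sum_{d\le u}|B(d)|\ll u(\log2u)^{k-2}.
\]
If $\gamma=r$, then
\[
\Delta(u)=\theta\zeta(-r)u^{-\theta}\1_{u\ge1}+O(\min(1,1/u)).
\]
If $\gamma=0$, then only the $O$-term is present. By partial summation,
\[
\sum_d|B(d)|d^{-1-\theta}\min(1,d/x)\ll x^{-\theta}(\log x)^{k-2}.
\]
Both formulas now follow from Lemma \ref{L2} with $\vartheta=\theta$.
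\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th3}}]
By \eqref{A1} and \eqref{Anu}, condition \eqref{type} holds with $\beta=1$ and $\alpha=\lambda-(k-1)$. So $B(d)=A(d)d^2$ has type $-\kappa$, and \eqref{short} implies that
\begin{equation}\label{Bsum}
\sum_{d\le t}B(d)\ll t(\log2t)^{-1-\kappa}.
\end{equation}
For $u\ge1$, Euler's summation formula gives $\Delta(u)=-(\gamma+1)\psi(u)/u+R(u)$, where
\[
R(u)=\frac{r(r+1)}{u^{r+1}}\int_0^u\psi(v)v^{r-1}dv\quad(\gamma=r),\qquad R(u)=-\frac1{2u}\quad(\gamma=0).
\]
In both cases $R(u)\ll1/u$ and $R'(u)\ll1/u^2$. So the derivative of $t^{-2}R(x/t)$ is $O(1/(xt^2))$ for $1\le t\le x$. By \eqref{Bsum} and partial summation, both $\sum_{d\le x}A(d)R(x/d)$ and $\sum_{d>x}A(d)$ are $O(1/x)$. Lemma \ref{L2} with $\vartheta=1$ now gives
\begin{equation}\label{final}
xE_\gamma(x)=-k(\gamma+1)T_B(x)+O(1),
\end{equation}
and \eqref{upper} follows from Lemma \ref{L7}.

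To prove \eqref{lower}, let $z_1$ be a large constant and let $z\to\infty$. Let $q$ be the product of the primes $p\equiv3$ (mod $4$) in $(z_1,z]$, and let $\chi_4$ be the nonprincipal character mod $4$. Fix a sign, and put $x_n=q(n\pm1/4)$ for $q^{20}<n\le2q^{20}$. By Lemma \ref{L3}, the sum $T_B(x_n)$ can be truncated at $D=(3q^{21})^{0.9}$ with an error $o(1)$.

As a function of $n$, $\psi(x_n/d)$ has period $d$. With $e=(d,q)$, its mean over a period is
\[
\frac ed\,\psi\Bigl(\pm\frac q{4e}\Bigr)=\mp\frac{e\,\chi_4(q)\chi_4(e)}{4d}.
\]
Now average over $n$. The incomplete periods contribute $\ll q^{-20}\sum_{d\le D}|B(d)|=o(1)$. Extending the resulting sum to all $d$ costs $\ll q\sum_{d>D}|A(d)|=o(1)$. So the mean value of $T_B(x_n)$ is, up to $o(1)$,
\[
\mp\frac{\chi_4(q)}4\sum_dA(d)\,(d,q)\,\chi_4((d,q))=\mp\frac{\chi_4(q)}4\,C_{f,k}\prod_{p\mid q}\frac{A_p(0)-p\sum_{\nu\ge1}A_p(\nu)}{\sum_{\nu\ge0}A_p(\nu)}.
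\]
Each factor of the product is $1+\kappa/p+O(p^{-1-\delta})$, so the product is positive and $\asymp(\log z)^{\kappa/2}$. Also $\log\log x_n=\log z+O(1)$. Since either sign may be chosen, \eqref{lower} follows from \eqref{final}.
\end{proof}

\begin{proof}[Proof of Corollaries {\rm\ref{Cor1}} and {\rm\ref{Cor2}}]
For $n^r$, $\varphi$ and $\sigma$ the value of $\kappa$ in Theorem \ref{Th3} is $k-1$, $k$ and $k-2$, respectively. These functions are positive, so $C_{f,k}>0$.
\end{proof}

\end{document}
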